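\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf A direct proof of large deviations for stochastic generalized porous media equations driven by L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
{\bf Abstract.} We give a short proof of the large deviation principle of Wu and Zhai for stochastic porous media equations with L\'evy noise on a $\sigma$-finite measure space. One moment estimate, of order $1/\epsilon$, shows that the solution follows a given skeleton path once finitely many rescaled Poisson counts are close to the values prescribed by the control. Both large deviation bounds and the compactness of the level sets then follow from the large deviations of finitely many Poisson variables. No variational representation, controlled stochastic equation or time discretization of solutions is needed. The skeleton equation is solved by a single regularization, and one integrability assumption is relaxed.

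\vspace{3mm}
{\bf Keywords.} porous media equation; Poisson random measure; large deviation principle; Azencott's method; sub-Markovian semigroup.
\end{minipage}
\end{center}

\section{Introduction}

Fix a $\sigma$-finite measure $\mu$ on a standard measurable space $(E,\mathcal B(E))$, and let $L$ generate a strongly continuous, symmetric, sub-Markovian contraction semigroup $(P_t)_{t\ge0}$ on $L^2(\mu)$. We are concerned with the limit $\epsilon\to0$ in
\begin{equation}\label{spde}
\left\{\begin{aligned}
&dX^\epsilon(t)=L\Psi(X^\epsilon(t))\,dt+\epsilon\int_Z f(t,X^\epsilon(t-),z)\,\widetilde N^{\epsilon^{-1}}(dz,dt),\quad t\in[0,T],\\
&X^\epsilon(0)=x\in L^2(\mu).
\end{aligned}\right.
\end{equation}
Here $\Psi$ is nondecreasing and Lipschitz, and $\widetilde N^{\epsilon^{-1}}$ is a compensated Poisson random measure of intensity $\epsilon^{-1}dt\,\nu(dz)$. Examples include the two-phase Stefan problem and equations with fractional Laplacians on $\R^d$. The drift need not be coercive, and the embeddings of the function spaces need not be compact.

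Well-posedness in this setting is due to R\"ockner, Wu and Xie \cite{RWX} for Wiener noise and to Wu and Zhai \cite{WZ21} for L\'evy noise. Large deviation principles (LDPs) for generalized porous media equations with Wiener noise were obtained in \cite{RWW,WZ20}. The LDP for \eqref{spde} is the main theorem of Wu and Zhai \cite{WZ24}. Their proof uses the weak convergence criterion of \cite{BDM,BCD,LSZZ}, which rests on a variational representation for Poisson functionals. They solve the skeleton equation by two nested approximations, and prove continuity in the control by time discretization, truncation and relative entropy bounds. They then compare the skeleton with a randomly controlled stochastic equation.

Wu, Zhai and Zhu \cite{WZZ} carried this scheme over to coercive locally monotone equations. Theewis and Veraar \cite{TV} treated Gaussian noise without compact embeddings. For moderate deviations of hydrodynamic systems with jumps, Li, Shang and Wang \cite{LSW} shortened the continuity proof by using finite-dimensional projections and integration by parts. All these works rely on a weak convergence criterion and verify its two conditions separately.

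We replace the criterion and both verifications by one estimate, Proposition \ref{key}: for a fixed deterministic control $g$, it is extremely unlikely that $\epsilon N^{\epsilon^{-1}}$ is close to $g$ while $X^\epsilon$ is far from the skeleton path $X^g$. To prove it, we approximate $f(s,X^g(s),z)$ by a simple function and subtract the corresponding noise from $X^\epsilon-X^g$. What remains solves an equation with small forcing, and It\^o's formula bounds its moment of order $1/\epsilon$. Continuity in the control then needs no further estimate. If two controls are close, a single realization of the noise makes $X^\epsilon$ follow both skeleton paths, so these paths are close as well.

The strategy is that of Azencott \cite{Az} and Priouret \cite{Pr} for diffusions; see Peszat \cite{Pe} for evolution equations with Wiener noise and Garcia \cite{Ga} for abstract results of this kind. The test function $(\rho^2+\|u\|^2)^{1/\epsilon}$ is borrowed from the diffusion case \cite[Lemma 5.6.18]{DZ}. Our finite-dimensional approximation plays the role of the projections in \cite{LSW}. For the skeleton equation we use the classical pseudoparabolic regularization (cf.\ \cite{ST}), and the Markov property gives the $L^2(\mu)$ bound, as it does in \cite{RWX}.

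The well-posedness of \eqref{spde} is quoted only to define $X^\epsilon$. Apart from that, we use textbook results, chiefly It\^o's formula in a Hilbert space, the G\"artner--Ellis theorem in $\R^n$ and the Dunford--Pettis theorem.

Section \ref{S2} fixes the notation and Section \ref{S3} states the theorem. The skeleton equation is solved in Section \ref{S4}, and the LDP is proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Notation}

Fix $T>0$. For a separable Hilbert space $H$, the space $D([0,T];H)$ of c\`adl\`ag paths carries the Skorokhod topology, and $\|\phi\|_\infty=\sup_{t\le T}\|\phi(t)\|$. Uniform convergence implies Skorokhod convergence, so every Skorokhod neighbourhood of a path contains a uniform ball around it. The letter $C$ denotes a finite constant whose value may vary.

\subsection{Poisson random measure}

Let $Z$ be a locally compact Polish space and $\nu$ a Borel measure on $Z$ that is finite on compact sets. Put $Z_T=[0,T]\times Z$ and $\nu_T=dt\otimes\nu$. On a filtered probability space satisfying the usual conditions, $N^{\epsilon^{-1}}$ is an $(\mathcal F_t)$-Poisson random measure on $Z_T$ with intensity $\epsilon^{-1}\nu_T$. We write
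\[
\widetilde N^{\epsilon^{-1}}=N^{\epsilon^{-1}}-\epsilon^{-1}\nu_T,\qquad \xi^\epsilon=\epsilon N^{\epsilon^{-1}}.
\]

Fix compact sets $K_n\uparrow Z$, with $K_0=\emptyset$. Call a Borel set $\Gamma\subset Z_T$ \emph{bounded} if it lies in some $[0,T]\times K_n$. A \emph{cylinder} is a set of locally finite measures on $Z_T$ of the form
\begin{equation}\label{cyl}
O=\{m:\ (m(\Gamma_1),\dots,m(\Gamma_n))\in D\},\qquad \Gamma_j\text{ bounded},\quad D\subset\R^n\text{ open}.
\end{equation}
Finite unions and finite intersections of cylinders are cylinders. By passing to a common refinement, one can always take the $\Gamma_j$ disjoint.

\subsection{Gelfand triple}

Let $V=L^2(\mu)$, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. Let $F_{1,2}=D((1-L)^{1/2})$, with norm $|(1-L)^{1/2}\cdot|$. Its dual $H=F_{1,2}^*$ is the completion of $V$ for
\[
\langle u,v\rangle=((1-L)^{-1}u,v),\qquad \|u\|=\langle u,u\rangle^{1/2}\le|u|.
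\]
Both $V$ and $H$ are separable, so a $V$-valued map is measurable in $V$ if and only if it is measurable in $H$. The operator $1-L$ extends to an isometry of $F_{1,2}$ onto $H$. The pairing for the triple $V\subset H\subset V^*$ enters only through the form
\[
a(w,v)=\langle w,v\rangle-(w,v),\qquad w,v\in V.
\]
It satisfies $|a(w,v)|\le|w||v|$, and $a(w,v)=\langle Lw,v\rangle$ when $w\in F_{1,2}$.

The spectral projections $\Pi_n=1_{[0,n]}(-L)$ are orthogonal projections in both $V$ and $H$, and they converge strongly to the identity in both. The operator $L\Pi_n$ is bounded on $V$, and
\begin{equation}\label{proj}
\langle L\Pi_nw,\Pi_nv\rangle=a(w,\Pi_nv),\qquad w,v\in V.
\end{equation}

For $\lambda\in(0,1)$, let $R_\lambda=(1-\lambda L)^{-1}=\int_0^\infty e^{-t}P_{\lambda t}\,dt$. This operator is symmetric and sub-Markovian on $V$, satisfies $0\le R_\lambda\le1$ in the sense of quadratic forms, and maps $H$ boundedly into $V$. The next lemma is a standard computation for Dirichlet forms (cf.\ \cite[Section 1.4]{FOT}).

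\begin{lemma}\label{markov}
If $\beta,\gamma:\R\to\R$ are nondecreasing, Lipschitz and zero at $0$, then $((1-R_\lambda)\beta(u),\gamma(u))\ge0$ for all $u\in V$.
\end{lemma}

\begin{proof}
By continuity we may take $u=\sum_iu_i1_{A_i}$, with finitely many disjoint sets $A_i$ of finite measure. The numbers $r_{ij}=(R_\lambda1_{A_i},1_{A_j})$ are symmetric and nonnegative, and $\sum_jr_{ij}\le\mu(A_i)$. With $\beta_i=\beta(u_i)$ and $\gamma_i=\gamma(u_i)$, the inner product equals
\[
\frac12\sum_{i,j}r_{ij}(\beta_i-\beta_j)(\gamma_i-\gamma_j)+\sum_i\Big(\mu(A_i)-\sum_jr_{ij}\Big)\beta_i\gamma_i\ \ge\ 0.\qedhere
\]
\end{proof}

\section{Hypotheses and main result}\label{S3}

For $\varpi>0$, let $\mathcal H^\varpi$ consist of the Borel functions $h:Z_T\to[0,\infty)$ such that $\int_\Gamma e^{\varpi h}d\nu_T<\infty$ whenever $\nu_T(\Gamma)<\infty$. Put $\mathcal H^\infty=\bigcap_{\varpi>0}\mathcal H^\varpi$. We assume the following.

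\medskip\noindent
\textbf{(H1)} $\Psi:\R\to\R$ is nondecreasing and $k$-Lipschitz for some $k>0$, and $\Psi(0)=0$.

\medskip\noindent
\textbf{(H2)} The map $f:[0,T]\times H\times Z\to H$ is measurable. There are $l_1,l_2\in\mathcal H^\infty\cap L^2(\nu_T)$ and, for some $\varpi_0>0$, $l_3\in\mathcal H^{\varpi_0}\cap L^2(\nu_T)$ such that, for all $(t,z)\in Z_T$,
\begin{align*}
&\textbf{(i)}&& \|f(t,u,z)-f(t,v,z)\|\le l_1(t,z)\|u-v\|,&& u,v\in H;\\
&\textbf{(ii)}&& \|f(t,u,z)\|\le l_2(t,z)(1+\|u\|),&& u\in H;\\
&\textbf{(iii)}&& |f(t,u,z)|\le l_3(t,z)(1+|u|),&& u\in V.
\end{align*}

\begin{remark}
These are the hypotheses of \cite{WZ24}, with one relaxation. There, $e^{\delta l_2^2}$ must be integrable on sets of finite measure for some $\delta>0$. That condition implies $l_2\in\mathcal H^\infty$, because $\varpi l_2\le\delta l_2^2+\varpi^2/(4\delta)$.
\end{remark}

A \emph{solution} of \eqref{spde} is an adapted c\`adl\`ag $H$-valued process $X^\epsilon\in L^2([0,T]\times\Omega;V)$ such that, almost surely, $\int_0^\cdot\Psi(X^\epsilon)ds\in C([0,T];F_{1,2})$ and
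\[
X^\epsilon(t)=x+L\int_0^t\Psi(X^\epsilon(s))\,ds+\epsilon\int_0^t\!\!\int_Zf(s,X^\epsilon(s-),z)\,\widetilde N^{\epsilon^{-1}}(dz,ds),\qquad t\le T.
\]
For $x\in V$, a unique solution exists by \cite[Theorem 3.1]{WZ21}, in the form recalled in \cite[Section 3]{WZ24}. That result needs only (H1), (i)--(iii) and $l_1,l_2,l_3\in L^2(\nu_T)$.

For a Borel function $g:Z_T\to[0,\infty)$, set
\[
Q(g)=\int_{Z_T}\Phi(g)\,d\nu_T,\qquad \Phi(r)=r\log r-r+1.
\]
Let $S^M=\{g:Q(g)\le M\}$ and $S=\{g:Q(g)<\infty\}$. We identify $g\in S$ with the locally finite measure $\nu_T^g=g\,\nu_T$. The \emph{skeleton equation} with control $g\in S$ is
\begin{equation}\label{skel}
X^g(t)=x+L\int_0^t\Psi(X^g(s))\,ds+\int_0^t\!\!\int_Zf(s,X^g(s),z)(g(s,z)-1)\,\nu(dz)\,ds.
\end{equation}
It has a unique solution by Theorem \ref{wp} below.

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}, and let $x\in L^2(\mu)$. Define
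\[
I(\phi)=\inf\{Q(g):g\in S,\ X^g=\phi\},\qquad \phi\in D([0,T];F^*_{1,2}),
\]
with $\inf\emptyset=\infty$. Then $X^\epsilon$ satisfies the LDP on $D([0,T];F^*_{1,2})$ with rate function $I$. That is, $\{I\le M\}$ is compact for every $M<\infty$, and for open $G$ and closed $F$,
\[
\liminf_{\epsilon\to0}\epsilon\log\Prob(X^\epsilon\in G)\ge-\inf_GI,\qquad
\limsup_{\epsilon\to0}\epsilon\log\Prob(X^\epsilon\in F)\le-\inf_FI.
\]
\end{theorem}

We record the form in which the hypotheses will be used. Put
\[
\Phi^*(r)=e^r-1-r,\qquad Q^*(h)=\int_{Z_T}\Phi^*(h)\,d\nu_T.
\]

\begin{lemma}
{\rm(a)} Let $u,v,w\in V$, $d=\Psi(u)-\Psi(v)$ and $y=u-v-w$. Then
\begin{equation}\label{mono}
|d|^2\le k(d,u-v),\qquad a(d,y)\le k\big(\|y\|^2+|w|^2\big)-\frac1{2k}|d|^2.
\end{equation}
{\rm(b)} The numbers $Q^*(\theta l_1)$, $Q^*(\theta l_2)$ for $\theta>0$, and $Q^*(\varpi_0l_3)$, are finite. For all Borel functions $g,h\ge0$,
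\begin{equation}\label{young}
\int_{Z_T}h\,|g-1|\,d\nu_T\le Q(g)+Q^*(h).
\end{equation}
\end{lemma}

\begin{proof}
(a) The first inequality holds pointwise on $E$ by (H1). It gives
\[
a(d,y)=\langle d,y\rangle+(d,w)-(d,u-v)\le|d|(\|y\|+|w|)-k^{-1}|d|^2,
\]
and the second follows from Young's inequality.

(b) Let $h\in\mathcal H^\varpi\cap L^2(\nu_T)$. On $\{h\le1\}$ we have $\Phi^*(\varpi h)\le\Phi^*(\varpi)h^2$, and $\{h>1\}$ has finite measure. Hence $Q^*(\varpi h)<\infty$. For \eqref{young}, use $\sup_{r\ge0}[\theta(r-1)-\Phi(r)]=\Phi^*(\theta)\le\Phi^*(|\theta|)$ with $\theta=\pm h$.
\end{proof}

\section{Well-posedness for the skeleton equation}\label{S4}

We use the same notion of solution as \cite{WZ24}.

\begin{definition}
A solution of \eqref{skel} is a path $X^g\in C([0,T];H)\cap L^2([0,T];V)$ with $\int_0^\cdot\Psi(X^g)ds\in C([0,T];F_{1,2})$ for which \eqref{skel} holds in $H$ for all $t\le T$.
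\end{definition}

\begin{theorem}\label{wp}
Under {\rm(H1)} and {\rm(H2)}, equation \eqref{skel} has exactly one solution for each $x\in V$ and $g\in S$.
\end{theorem}

\begin{proof}
Set
\[
B(t,u)=\int_Zf(t,u,z)(g(t,z)-1)\,\nu(dz),\qquad b(t)=\int_Z(l_1+l_2+l_3)|g-1|\,\nu(dz).
\]
By \eqref{young}, $b\in L^1(0,T)$. For almost every $t$, the map $B(t,\cdot)$ is $b(t)$-Lipschitz on $H$, and $|B(t,u)|\le b(t)(1+|u|)$ for $u\in V$.

\emph{Step 1: regularization.} For $\lambda\in(0,1)$, consider the ordinary differential equation in $V$
\begin{equation}\label{reg}
u_\lambda'=\lambda^{-1}(R_\lambda-1)\Psi(u_\lambda)+R_\lambda B(t,u_\lambda),\qquad u_\lambda(0)=x.
\end{equation}
Since $R_\lambda:H\to V$ is bounded, the right side is Lipschitz on $V$ with a constant integrable in time. So there is an absolutely continuous solution on $[0,T]$.

Let $e_\lambda=(1-R_\lambda)\Psi(u_\lambda)$. From $0\le1-R_\lambda\le1$ and Lemma \ref{markov}, with $\beta=\Psi$ and $\gamma(r)=kr-\Psi(r)$, we get
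\[
|e_\lambda|^2\le(e_\lambda,\Psi(u_\lambda))\le k(e_\lambda,u_\lambda).
\]
Testing \eqref{reg} against $u_\lambda$ in $V$ therefore gives
\[
\frac12\frac d{dt}|u_\lambda|^2+\frac{|e_\lambda|^2}{k\lambda}\le b\,(1+|u_\lambda|)|u_\lambda|.
\]
By Gronwall's lemma, $\sup_t|u_\lambda|\le C$ and $\int_0^T|e_\lambda|^2dt\le C\lambda$, with $C$ independent of $\lambda$. Since $\lambda u_\lambda'=-e_\lambda+\lambda R_\lambda B(t,u_\lambda)$, it follows that
\begin{equation}\label{small}
\int_0^T|\lambda u_\lambda'|\,dt\le C\sqrt\lambda.
\end{equation}

\emph{Step 2: convergence.} By \eqref{reg}, the function $w_\lambda=\Psi(u_\lambda)+\lambda u_\lambda'$ equals $R_\lambda(\Psi(u_\lambda)+\lambda B(t,u_\lambda))$. Hence it takes values in $D(L)$, and
\begin{equation}\label{reg2}
u_\lambda'=Lw_\lambda+B(t,u_\lambda).
\end{equation}
For $\lambda,\eta\in(0,1)$, put $y=u_\lambda-u_\eta$ and $d=\Psi(u_\lambda)-\Psi(u_\eta)$. By \eqref{reg2}, \eqref{mono} with $w=0$, and the bound $|y|\le C$,
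\begin{align*}
\frac12\frac d{dt}\|y\|^2&\le a(d,y)+a(\lambda u_\lambda'-\eta u_\eta',y)+b\|y\|^2\\
&\le(k+b)\|y\|^2-\frac{|d|^2}{2k}+C\big(|\lambda u_\lambda'|+|\eta u_\eta'|\big).
\end{align*}
Gronwall's lemma and \eqref{small} yield $\|y\|_\infty^2+\int_0^T|d|^2dt\le C(\sqrt\lambda+\sqrt\eta)$.

Thus, as $\lambda\to0$, $u_\lambda$ converges in $C([0,T];H)$ to some $Y$, and $\Psi(u_\lambda)$ converges strongly in $L^2([0,T];V)$. As $u_\lambda$ is bounded in $L^2([0,T];V)$, it converges weakly to $Y$ in that space. By \eqref{mono},
\[
\int_0^T|\Psi(u_\lambda)-\Psi(Y)|^2dt\le k\int_0^T(\Psi(u_\lambda)-\Psi(Y),u_\lambda-Y)\,dt\longrightarrow0,
\]
because the first factor converges strongly and the second tends weakly to zero.

Together with \eqref{small}, this shows that $q_\lambda=\int_0^\cdot w_\lambda\,ds$ tends to $q=\int_0^\cdot\Psi(Y)\,ds$ in $C([0,T];V)$. By \eqref{reg2}, $Lq_\lambda$ tends to $Y-x-\int_0^\cdot B(s,Y)\,ds$ in $C([0,T];H)$. Since $1-L:F_{1,2}\to H$ is an isometry, $q_\lambda\to q$ in $C([0,T];F_{1,2})$. So $Y$ solves \eqref{skel}.

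\emph{Step 3: uniqueness.} Given two solutions, put $y=Y_1-Y_2$ and $d=\Psi(Y_1)-\Psi(Y_2)$. The path $\Pi_ny$ is absolutely continuous in $H$, and \eqref{proj} gives
\[
\frac12\|\Pi_ny(t)\|^2\le\int_0^t\big(a(d,\Pi_ny)+b\|y\|^2\big)\,ds.
\]
Let $n\to\infty$ and use \eqref{mono} to obtain $\frac12\|y(t)\|^2\le\int_0^t(k+b)\|y\|^2ds$. Hence $y=0$.
\end{proof}

\section{Large deviations---Proof of Theorem \ref{main}}\label{S5}

The theorem follows from two propositions. The first concerns only the noise. It is a weak form of the known LDP for Poisson random measures (see \cite{Le}), and we include its short proof.

\begin{proposition}\label{noise}
Each $S^M$ is compact in the topology generated by the cylinders. For every cylinder $O$,
\begin{align}
\liminf_{\epsilon\to0}\epsilon\log\Prob(\xi^\epsilon\in O)&\ge-\inf_{g\in S\cap O}Q(g),\label{nlow}\\
\limsup_{\epsilon\to0}\epsilon\log\Prob(\xi^\epsilon\notin O)&\le-\inf_{g\in S\setminus O}Q(g).\label{nup}
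\end{align}
\end{proposition}

\begin{proposition}\label{key}
For every $g\in S$ and $\delta,R>0$ there is a cylinder $O=O(g,\delta,R)$ containing $g$ such that
\[
\Prob\big(\xi^\epsilon\in O,\ \|X^\epsilon-X^g\|_\infty>\delta\big)\le e^{-R/\epsilon}\qquad\text{for all }0<\epsilon\le\tfrac12.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Lower bound.} Let $g\in S$ and $\delta>0$, and let $O'$ be a cylinder containing $g$. We claim that
\begin{equation}\label{local}
\liminf_{\epsilon\to0}\epsilon\log\Prob\big(\xi^\epsilon\in O',\ \|X^\epsilon-X^g\|_\infty\le\delta\big)\ge-Q(g).
\end{equation}
Indeed, with $R=Q(g)+1$ and $O=O(g,\delta,R)$, this probability is at least $\Prob(\xi^\epsilon\in O\cap O')-e^{-R/\epsilon}$, and \eqref{nlow} applies. An open set $G$ containing $X^g$ contains a uniform ball around $X^g$. So \eqref{local} gives the lower bound on optimizing over such $g$.

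\emph{Level sets.} Let $g\in S^M$, $\delta>0$, $O=O(g,\delta,M+1)$ and $h\in S^M\cap O$. By \eqref{local} applied to $h$, the event $\{\xi^\epsilon\in O,\ \|X^\epsilon-X^h\|_\infty\le\delta\}$ has probability greater than $e^{-(M+1)/\epsilon}$ for small $\epsilon$. By the choice of $O$, it must then contain an outcome with $\|X^\epsilon-X^g\|_\infty\le\delta$. Therefore $\|X^g-X^h\|_\infty\le2\delta$.

Thus $g\mapsto X^g$ is continuous from the compact set $S^M$ to $C([0,T];H)$. Consequently
\[
\{I\le M\}=\bigcap_{M'>M}\{X^g:g\in S^{M'}\}
\]
is compact in $C([0,T];H)$, and hence in $D([0,T];H)$.

\emph{Upper bound.} Let $F$ be closed. We may assume $\inf_FI>0$; fix $0<M<\inf_FI$. For each $g\in S^M$ we have $X^g\notin F$, so there is $\delta_g>0$ with $\|\phi-X^g\|_\infty>\delta_g$ for all $\phi\in F$. Finitely many of the cylinders $O(g,\delta_g,M)$, say $n$ of them, cover $S^M$. If $O$ is their union, then
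\[
\Prob(X^\epsilon\in F)\le\Prob(\xi^\epsilon\notin O)+ne^{-M/\epsilon}.
\]
By \eqref{nup}, $\limsup_{\epsilon\to0}\epsilon\log\Prob(X^\epsilon\in F)\le-M$. Now let $M\uparrow\inf_FI$.
\end{proof}

\subsection{Proof of Proposition \ref{noise}}

Let $Z_n=[0,T]\times(K_n\setminus K_{n-1})$, and give $L^1(Z_n,\nu_T)$ its weak topology. The functional $\int_{Z_n}\Phi(g)\,d\nu_T$, taken to be $+\infty$ unless $g\ge0$, is convex and, by Fatou's lemma, lower semicontinuous in norm. So it is weakly lower semicontinuous. Its sublevel sets are uniformly integrable because $\Phi(r)/r\to\infty$, and hence weakly compact by the Dunford--Pettis theorem. Since $Q$ is the sum of these functionals, $S^M$ is a closed subset of a product of compact sets in $\prod_nL^1(Z_n,\nu_T)$. Cylinders have open traces on $S^M$ in this product topology, which proves compactness.

Now write $O$ as in \eqref{cyl}, with disjoint $\Gamma_j$, and let $c_j=\nu_T(\Gamma_j)$. If $c_j=0$, then $\xi^\epsilon(\Gamma_j)=0$ almost surely and $\nu_T^g(\Gamma_j)=0$ for all $g$, so we may discard that coordinate. The remaining counts are independent Poisson variables, and
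\[
\epsilon\log\E\exp\Big(\epsilon^{-1}\sum_j\theta_j\xi^\epsilon(\Gamma_j)\Big)=\sum_jc_j(e^{\theta_j}-1),\qquad\theta\in\R^n.
\]
This function is finite, differentiable and independent of $\epsilon$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the vector $(\xi^\epsilon(\Gamma_j))_j$ satisfies the LDP in $\R^n$ with the Legendre transform $J$ of this function as its rate. Here $J=\infty$ outside $[0,\infty)^n$, and on $[0,\infty)^n$,
\[
J(y)=\sum_jc_j\Phi(y_j/c_j)=\min\{Q(g):\ \nu_T^g(\Gamma_j)=y_j\text{ for all }j\}.
\]
The last equality follows from Jensen's inequality; the minimum is attained when $g=y_j/c_j$ on $\Gamma_j$ and $g=1$ elsewhere. Applying this LDP to $D$ and its complement gives \eqref{nlow} and \eqref{nup}.\qed

\subsection{Proof of Proposition \ref{key}}

Write $X=X^\epsilon$ and $f^g(s,z)=f(s,X^g(s),z)$, and set
\[
C_0=kT+Q(g)+Q^*(4l_1)+2,\qquad \rho=\tfrac\delta2\,e^{-C_0-R},\qquad p=1/\epsilon\ge2.
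\]

\emph{Step 1: choice of the cylinder.} Take a sequence in $V$ that starts with $0$ and is dense in $H$. For $z\in K_n$, let $f_n(s,z)$ be the first of its initial $n$ terms that is nearest to $f^g(s,z)$ in $H$. For $z\notin K_n$, let $f_n(s,z)=0$. Then $f_n\to f^g$ pointwise in $H$, and $\|f^g-f_n\|\le\|f^g\|\le Cl_2$. Since $Q^*(\theta l_2)<\infty$ for every $\theta>0$, dominated convergence provides a function $\bar f=f_n$ such that
\begin{equation}\label{approx}
r:=\|f^g-\bar f\|/\rho\quad\text{satisfies}\quad Q^*(2r)\le1.
\end{equation}
It is a finite sum $\bar f=\sum_iv_i1_{\Gamma_i}$, with $v_i\in V$ and $\Gamma_i$ bounded. Put $\Gamma_i^t=\Gamma_i\cap([0,t]\times Z)$ and define the $V$-valued process
\begin{align*}
W(t)&=\sum_iv_i\big(\xi^\epsilon(\Gamma_i^t)-\nu_T^g(\Gamma_i^t)\big)\\
&=\epsilon\int_0^t\!\!\int_Z\bar f\,d\widetilde N^{\epsilon^{-1}}-\int_0^t\!\!\int_Z\bar f\,(g-1)\,d\nu_T.
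\end{align*}

Choose $\eta>0$ with $2\eta\sum_i|v_i|\le\rho$. Then choose $0=t_0<\dots<t_q=T$ so that each of the continuous functions $t\mapsto\nu_T^g(\Gamma_i^t)$ increases by at most $\eta$ between consecutive points. Let
\[
O=\big\{m:\ |m(\Gamma_i^{t_j})-\nu_T^g(\Gamma_i^{t_j})|<\eta\ \text{ for all }i,j\big\}.
\]
This cylinder contains $g$ and does not depend on $\epsilon$. If $m\in O$, monotonicity in $t$ gives $|m(\Gamma_i^t)-\nu_T^g(\Gamma_i^t)|\le2\eta$ for all $t$. Hence
\begin{equation}\label{Wsmall}
\xi^\epsilon\in O\quad\Longrightarrow\quad\sup_{t\le T}|W(t)|\le\rho.
\end{equation}

\emph{Step 2: the remainder.} The process $U=X-X^g-W$ satisfies
\begin{equation}\label{U}
U(t)=L\int_0^td(s)\,ds-\int_0^t\!\!\int_Z(f^g-\bar f)(g-1)\,d\nu_T+\epsilon\int_0^t\!\!\int_Z\sigma\,d\widetilde N^{\epsilon^{-1}},
\end{equation}
where $d=\Psi(X)-\Psi(X^g)$ and $\sigma(s,z)=f(s,X(s-),z)-\bar f(s,z)$. Define
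\[
\|u\|_\rho=(\rho^2+\|u\|^2)^{1/2},\qquad
\tau=T\wedge\inf\{t:\ |W(t)|>\rho\ \text{ or }\ \|U(t)\|>\delta/2\}.
\]
For almost every $s<\tau$, inequality \eqref{mono} with $w=W(s)$ gives
\begin{equation}\label{drift}
a(d(s),U(s))\le k\|U(s)\|_\rho^2.
\end{equation}
For $0<s\le\tau$, (H2)(i) and \eqref{approx} give
\begin{equation}\label{sigma}
\|\sigma(s,z)\|\le l_1\big(\|U(s-)\|+\rho\big)+\rho r\le\ell(s,z)\,\|U(s-)\|_\rho,\qquad \ell:=2l_1+r.
\end{equation}
By convexity, $Q^*(\ell)\le Q^*(4l_1)+1$; in particular $\ell\in L^2(\nu_T)$. Combining this with \eqref{young} and \eqref{approx}, we see that the deterministic function
\begin{equation}\label{kappa}
\kappa(s)=k+\int_Z\big(r|g-1|+\Phi^*(\ell)\big)\,\nu(dz)\quad\text{satisfies}\quad\int_0^T\kappa(s)\,ds\le C_0.
\end{equation}

\emph{Step 3: the moment of order $p$.} The function $u\mapsto\|u\|_\rho^p$ is smooth and convex on $H$. Its gradient is $p\|u\|_\rho^{p-2}u$, and its second derivative has norm at most $p(p-1)\|u\|_\rho^{p-2}$. Consider its Taylor remainder
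\[
\mathcal T(u,h)=\|u+h\|_\rho^p-\|u\|_\rho^p-p\|u\|_\rho^{p-2}\langle u,h\rangle.
\]
Suppose that $\|u\|_\rho\le A$ and $\|h\|\le\epsilon\ell A$. Then $\|u+\theta h\|_\rho\le Ae^{\theta\epsilon\ell}$ for $\theta\in[0,1]$. Since $p\epsilon=1$,
\begin{equation}\label{taylor}
0\le\mathcal T(u,h)\le A^p\ell^2\int_0^1(1-\theta)e^{\theta\ell}\,d\theta=A^p\,\Phi^*(\ell).
\end{equation}

By \eqref{U}, $U_n=\Pi_nU$ is an $H$-valued semimartingale with no continuous martingale part. It\^o's formula \cite[\S27]{Me} therefore reads
\[
\|U_n(t)\|_\rho^p=\rho^p+p\int_0^t\|U_n(s-)\|_\rho^{p-2}\langle U_n(s-),dU_n(s)\rangle+\sum_{s\le t}\mathcal T\big(U_n(s-),\Delta U_n(s)\big).
\]
Stop at $\tau$ and take expectations. The integral against $\widetilde N^{\epsilon^{-1}}$ has mean zero, since by \eqref{sigma} its integrand is bounded by a constant times $\ell$. For the two drift terms, use \eqref{proj} and $\|f^g-\bar f\|=\rho r\le r\|U\|_\rho$. For the sum over jumps, use \eqref{sigma} and \eqref{taylor} with $A=\|U(s-)\|_\rho$, recalling that the intensity of the jumps is $p\,\nu_T$. We obtain
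\[
\E\|U_n(t\wedge\tau)\|_\rho^p\le\rho^p+p\,\E\int_0^{t\wedge\tau}\Big(\|U_n\|_\rho^{p-2}a(d,U_n)+(\kappa-k)\|U\|_\rho^p\Big)ds.
\]

Before time $\tau$, the first integrand is bounded in absolute value by $C|d||U|\le C(1+|X-X^g|^2)$, uniformly in $n$. This bound is integrable on $[0,T]\times\Omega$. Let $n\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. By \eqref{drift},
\[
\E\|U(t\wedge\tau)\|_\rho^p\le\rho^p+p\int_0^t\kappa(s)\,\E\big[1_{\{s<\tau\}}\|U(s)\|_\rho^p\big]\,ds.
\]
The right side is bounded in $t$, by the definition of $\tau$. Gronwall's lemma and \eqref{kappa} now give
\begin{equation}\label{moment}
\E\|U(\tau)\|_\rho^p\le\big(\rho e^{C_0}\big)^p.
\end{equation}

Finally, suppose that $\xi^\epsilon\in O$ and $\|X-X^g\|_\infty>\delta$. By \eqref{Wsmall}, $|W|$ never exceeds $\rho\le\delta/2$. So $\|U\|_\infty>\delta/2$, and right continuity gives $\|U(\tau)\|\ge\delta/2$. By Markov's inequality and \eqref{moment}, this event has probability at most
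\[
\big(2\rho e^{C_0}/\delta\big)^p=e^{-R/\epsilon}.
\]
This proves Proposition \ref{key} and completes the proof of Theorem \ref{main}.\qed

\end{document}
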